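\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\pd}[2]{\frac{\partial#1}{\partial#2}}

\begin{document}
\title{On the Euler characteristic formula for Morin maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of N.~Dutertre and T.~Fukui for Morin
maps with odd-dimensional fibers. The target manifold is arbitrary, and the
only global theorem needed is that of Poincar\'e and Hopf.
\end{abstract}
\maketitle

\section{Introduction}
The Euler characteristic of a closed manifold can often be read off from the
singular points of a map defined on it. For a Morse function, one counts the
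critical points with signs. For a generic map to the plane, R.~Thom
\cite{Thom} found its parity by counting cusps, and H.~I.~Levine \cite{Levine}
obtained an integer formula. T.~Fukuda \cite{Fukuda} treated Morin maps to
$\R^n$, and O.~Saeki \cite{Saeki} Morin maps to any manifold. Their results are
congruences modulo $2$ in general, and equalities for fold maps.
N.~Dutertre and T.~Fukui then showed that, for every Morin map $f:M^m\to N^n$
with $M$ closed and $m-n>0$ odd:
\begin{equation}\label{DF}
\chi(M)=\sum_{k\ \mathrm{odd}}
\Bigl[\chi(\overline{A_k^+(f)})-\chi(\overline{A_k^-(f)})\Bigr]
\end{equation}
(the sets $A_k^\pm(f)$ are defined in Section \ref{Local}). This is the
statement that they call their main theorem \cite[Theorem 6.2]{DF}.
K.~Iwakura \cite{Iwakura} has recently derived from it formulas for manifolds
with boundary.

The proof in \cite{DF} stratifies the map, computes the Euler characteristics
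of the local generic fibers, and applies the Fubini theorem of O.~Viro's
integral calculus \cite{Viro}. It passes through formulas for more general
stable maps, which we neither use nor reprove. C.~M.~Ruiz \cite{Ruiz} gave a
second proof for $N=\R^n$, by Morse theory on the manifolds
$\overline{A_k^\pm(f)}$. It relies on T.~Fukuda's lemmas about generic linear
functions $h$ on $\R^n$, and it requires perturbing $h\circ f$ and comparing
Hessians at critical points on the boundaries.

In this paper, we prove \eqref{DF} for every $N$. We replace $d(h\circ f)$ by
an arbitrary $1$-form which vanishes on $\ker df$. A reflection argument shows
that such a form computes $\chi(M)$ even if it is defined only near the
singular set. These forms can be glued by partitions of unity in the source.
We may therefore prescribe an explicit formula near each zero and read off the
index. No stratification of the target, isotopy lemma or generic function
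$h$ is involved.

The closest earlier argument is that of K.~Saji, M.~Umehara and K.~Yamada
\cite{SUY}. They applied the Poincar\'e--Hopf theorem to a vector field adapted
to the Morin strata of a homomorphism between bundles of equal rank, which
covers the case $m=n$. Our vector field is built by the radial extension
method of M.-H.~Schwartz \cite{Schwartz}, with the sign reversed. The
reflection is a relative form of the classical proof that the Euler class of a
bundle of odd rank is killed by $2$ \cite[\S9]{MS}.

Section \ref{Horizontal} contains the reflection argument. In Section
\ref{Local}, we describe the sets $A_k^\pm(f)$ in coordinates. Formula
\eqref{DF} is proved in Section \ref{Global}.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Horizontal $1$-forms}\label{Horizontal}
Throughout the paper, $f:M^m\to N^n$ is a smooth map, $M$ is compact without
boundary, and $m-n$ is positive and odd. We write $\Sigma$ for the critical
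set of $f$. In this section, the singularities of $f$ are arbitrary.

The index $\ind_p$ of a vector field or a $1$-form at an isolated zero $p$ is
the local degree of its coefficients in a chart; it is $1$ in dimension $0$.
The Poincar\'e--Hopf theorem \cite[\S6]{Milnor} says that if a vector field on
a compact manifold $W$ has isolated zeros and points outward along
$\partial W$, then its indices add up to $\chi(W)$. By means of a Riemannian
metric, the same holds for $1$-forms on a closed manifold.

\begin{defn}
A $1$-form on an open subset of $M$ is \textbf{horizontal} if it vanishes on
$\ker df_x$ at every point $x$ of this subset.
\end{defn}

\begin{lem}\label{Reflection}
Let $\alpha$ be a horizontal $1$-form on a neighborhood of $\Sigma$, whose zero
set is a finite subset $Z$ of $\Sigma$. Then we have:
$$
\chi(M)=\sum_{p\in Z}\ind_p\alpha.
$$
\end{lem}
\begin{proof}
By transversality, there is a $1$-form $\beta$ on $M$ which equals $\alpha$
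near $\Sigma$ and has finitely many zeros. Fix a Riemannian metric. Over
$M\setminus\Sigma$, let $R$ be the automorphism of $TM$ equal to $-1$ on
$\ker df$ and to $+1$ on its orthogonal complement. Since $\alpha$ is
horizontal, $\beta\circ R$ agrees with $\alpha$ near $\Sigma$, so it extends to
a smooth form $\beta'$ on $M$. The forms $\beta$ and $\beta'$ have the same
zeros. Their indices are equal on $\Sigma$, and opposite elsewhere because
$\det R=(-1)^{m-n}=-1$. Adding the Poincar\'e--Hopf formulas for $\beta$ and
$\beta'$, we get $2\chi(M)=2\sum_{p\in Z}\ind_p\alpha$.
\end{proof}

\section{Local structure of the singular sets}\label{Local}
From now on, $f$ is a Morin map. This means that each $p\in\Sigma$ is the
center of a chart $(u,t,z)\in\R^{n-1}\times\R\times\R^{m-n}$ in which, for
suitable coordinates on $N$, we have $f=(u,\,P(u,t)+Q(z))$ with:
$$
P=t^{l+1}+\sum_{i=1}^{l-1}u_it^{l-i},\qquad
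Q=z_1^2+\dots+z_a^2-z_{a+1}^2-\dots-z_{a+b}^2,
$$
where $1\le l\le n$ and $a+b=m-n$. We call this a \textbf{normal chart} at $p$,
and we write $p\in A_l(f)$. For $l$ odd, $p$ belongs to $A_l^+(f)$ if $b$ is
even and to $A_l^-(f)$ if $b$ is odd; we check below that this does not depend
on the chart.

Set $\Sigma_k=\bigcup_{j\ge k}A_j(f)$. In a normal chart at $p\in A_l(f)$, set
$s_j=\partial^jP/\partial t^j$ and $y=(u_l,\dots,u_{n-1})$. Then:
\begin{equation}\label{Flag}
\Sigma_k=\{z=0,\ s_1=\dots=s_k=0\}\qquad(1\le k\le l+1).
\end{equation}
Indeed, the type of a singular point $q$ is the codimension of the ideal of
germs at $q$ generated by the components of $f-f(q)$ and the maximal minors of
$df$, and this is the multiplicity of $t(q)$ as a root of $s_1(u(q),\cdot)$.

We have $s_{l+1}=(l+1)!$ and $s_l=(l+1)!\,t$. For $j<l$, the function
$s_j-j!\,u_{l-j}$ depends only on $t,u_1,\dots,u_{l-j-1}$. Hence
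$(s_1,\dots,s_l,y,z)$ is a coordinate system. It follows that
$\Sigma=\Sigma_1\supset\dots\supset\Sigma_n$ are closed submanifolds, with
$\dim\Sigma_k=n-k$, and that $y$ is a coordinate system on $A_l(f)$ near $p$.

The next statement is essentially \cite[Proposition 6.1]{DF}. The signs are
detected there by a nearby fiber; we use the singular fiber itself.

\begin{prop}\label{Signs}
For $k$ odd, the sets $A_k^\pm(f)$ are well defined, and in a normal chart at
a point of $\Sigma_k$ we have:
\begin{equation}\label{Half}
\overline{A_k^\pm(f)}=\Sigma_k\cap\{\pm(-1)^bs_{k+1}\ge0\}.
\end{equation}
Thus $\overline{A_k^\pm(f)}$ is a compact manifold with interior $A_k^\pm(f)$
and boundary $\Sigma_{k+1}$.
\end{prop}
\begin{proof}
Let $q\in A_k(f)$ lie in the chart, and let $e=\pm1$ be the sign of
$s_{k+1}(q)$. For a suitable coordinate $\tau$ on the $t$-axis, the germ at $q$
of $f^{-1}(f(q))$ is $\{e\tau^{k+1}+Q(z)=0\}$. As $k+1$ is even, it is
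homeomorphic to the cone $\{e\tau^2+Q(z)=0\}$. If this quadratic form has $j$
negative squares, the link of the cone is $S^{m-n-j}\times S^{j-1}$, with
$S^{-1}=\emptyset$. Its Euler characteristic is $0$ for $j$ even and $4$ for
$j$ odd. So $(-1)^j=e(-1)^b$ is determined by the local homology of the fiber
at $q$, and does not depend on the chart. In a normal chart centered at $q$ we
have $e=1$, so this number is the sign of $q$. Hence
$A_k^\pm(f)=\Sigma_k\cap\{\pm(-1)^bs_{k+1}>0\}$. Since $s_{k+1}$ is either a
coordinate on $\Sigma_k$ or a positive constant, the result follows.
\end{proof}

\section{Application to Morin maps}\label{Global}
In this section, we compute the right-hand side of \eqref{DF} with a vector
field on $\Sigma$, and the left-hand side with a horizontal form having the
same zeros.

\subsection{A vector field on the singular set}
Take a normal chart at a point of $A_l(f)$. A vector field $w=w(y)$ on $A_l(f)$
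extends to the chart by:
$$
\widehat w=w(y)-t\pd{}{t}-\sum_{i=1}^{l-1}(i+1)\,u_i\pd{}{u_i}.
$$
This extension has no zero on $\Sigma$ other than those of $w$. The polynomial
$P$ does not involve $y$, and it is homogeneous of degree $l+1$ when $t$ has
weight $1$ and $u_i$ has weight $i+1$. Therefore:
\begin{equation}\label{Euler}
\widehat w(s_j)=-(l+1-j)\,s_j\qquad(1\le j\le l).
\end{equation}
By \eqref{Flag}, $\widehat w$ is tangent to every $\Sigma_k$.

\begin{lem}\label{Field}
There is a vector field $v$ on $\Sigma$, tangent to every $\Sigma_k$ and with a
finite zero set $Z$, such that each $p\in Z\cap A_l(f)$ has a normal chart in
which $v$ is the restriction of $\widehat w$, where $w=v|_{A_l(f)}$.
\end{lem}
\begin{proof}
We construct $v$ on $\Sigma_k$ by descending induction, starting from
$\Sigma_{n+1}=\emptyset$. Suppose that $v$ and the charts at its zeros are
given on $\Sigma_{k+1}$. Extend $v$ to a vector field on $\Sigma_k$ by a
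partition of unity, so that it equals $\widehat w$ near each of these zeros.
Some neighborhood of $\Sigma_{k+1}$ contains no new zero, so the new zeros form
a compact subset of $A_k(f)$. After a perturbation with compact support in
$A_k(f)$, there are finitely many of them. Any normal charts at these points
will do, because $\widehat w=w$ on $A_k(f)$.
\end{proof}

We fix $v$ and these charts, each so small that it contains only one point
of $Z$.

\begin{lem}\label{Count}
For $k$ odd, we have:
$$
\chi(\overline{A_k^\pm(f)})=\sum_{p\in Z\cap A_k^\pm(f)}\ind_p(v|_{A_k(f)}).
$$
\end{lem}
\begin{proof}
Put $W=\overline{A_k^\pm(f)}$. Choose a vector field $\eta$ on $W$ which points
outward along $\partial W$ and vanishes near the interior zeros of $v$. Near a
point $p\in Z\cap\partial W$, the manifold $W$ is defined in $\Sigma_k$ by
$\rho\ge0$, where $\rho=\pm(-1)^bs_{k+1}$. On a neighborhood of $p$ in $W$, we
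have $\eta(\rho)<0$, and $v(\rho)\le0$ by \eqref{Euler}. So $v+\varepsilon\eta$
has no zero in this neighborhood for any $\varepsilon>0$. By compactness, for
small $\varepsilon>0$, the zeros of $v+\varepsilon\eta$ are exactly the
interior zeros of $v$, and the two fields agree near them. Since $v$ is tangent
to $\partial W$, the field $v+\varepsilon\eta$ points outward, and the
Poincar\'e--Hopf theorem applies.
\end{proof}

\subsection{The Euler characteristic formula}
We are ready to prove the theorem of N.~Dutertre and T.~Fukui.

\begin{thm}\label{Main}
If $M$ is a closed manifold and $f:M^m\to N^n$ is a Morin map with $m-n$
positive and odd, then:
$$
\chi(M)=\sum_{k\ \mathrm{odd}}
\Bigl[\chi(\overline{A_k^+(f)})-\chi(\overline{A_k^-(f)})\Bigr].
$$
\end{thm}
\begin{proof}
Near each $p\in\Sigma$, we first define a horizontal form $\alpha_p$ such that
$\alpha_p(v)>0$ on $\Sigma\setminus Z$. Let $l$ be the type of $p$.

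If $p\notin Z$, then $v(p)$ is a nonzero vector tangent to $A_l(f)$. In a
normal chart at $p$, some $du_i$ is nonzero on it, because $y$ is a coordinate
system on $A_l(f)$. We take $\alpha_p=\pm du_i$, on a small neighborhood of $p$
disjoint from $Z$.

If $p\in Z$, we use the chart of Lemma \ref{Field} and set:
$$
\alpha_p=\sum_{i=1}^{n-1}\widehat w(u_i)\,du_i+\pd{P}{t}\,dt+dQ.
$$
This form is horizontal, being a combination of the $du_i$ and $d(P+Q)$ with
smooth coefficients. The functions $\widehat w(u_i)$ vanish simultaneously only
for $u=0$, and $p$ is the only point of $\Sigma$ in the chart with $u=0$. The
last two terms of $\alpha_p$ vanish exactly on $\Sigma$. Hence $p$ is the only
zero of $\alpha_p$, and $\alpha_p(v)=\sum_i\widehat w(u_i)^2>0$ on
$\Sigma\setminus\{p\}$.

Glue the $\alpha_p$ by a partition of unity. We get a horizontal form $\alpha$
on a neighborhood of $\Sigma$, equal to $\alpha_p$ near each $p\in Z$, and with
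$\alpha(v)>0$ on $\Sigma\setminus Z$. On a smaller neighborhood, its zero set
is $Z$.

Let us compute its index at $p\in Z\cap A_l(f)$. The coefficients of $\alpha_p$
are:
$$
\Bigl(-2u_1,\ \dots,\ -l\,u_{l-1},\ w(y),\ \pd{P}{t}(u,t),\ \nabla Q(z)\Bigr).
$$
Replace $P(u,t)$ by $P(\theta u,t)$, with $\theta$ going from $1$ to $0$. The
origin remains the only zero, since the first $n-1$ coefficients force $u=0$.
For $\theta=0$ the variables are separated and the coefficient of $dt$ is
$(l+1)t^l$. The local degree of $t\mapsto t^l$ is $0$ for $l$ even and $1$ for
$l$ odd, so that:
$$
\ind_p\alpha=(-1)^{l-1}\cdot\ind_pw\cdot\deg_0(t^l)\cdot(-1)^b=
\begin{cases}
0&\text{if $l$ is even},\\
\pm\ind_p(v|_{A_l(f)})&\text{if $l$ is odd and $p\in A_l^\pm(f)$}.
\end{cases}
$$
Now sum over $p\in Z$. The left-hand sides add up to $\chi(M)$ by Lemma
\ref{Reflection}, and the right-hand sides add up to the required sum by Lemma
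\ref{Count}.
\end{proof}

Two comments on the hypotheses are in order.
\begin{enumerate}
\item The proof never compares distant points of a fiber. This is why $f$ need
not be stable: the images of the sets $A_k(f)$ may meet in any way. No
orientability or connectedness is used either.
\item The target enters only through $\ker df$ and the normal charts. The same
proof therefore applies when $M$ is merely covered by open sets carrying Morin
maps to $\R^n$, any two of which differ by a local diffeomorphism of $\R^n$
near each point where both are defined.
\end{enumerate}

\end{document}
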